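\documentclass[conference,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{defn}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tmin}{\overline{T}_{\min}}

\begin{document}

\title{A Short Proof of the Throughput-Outage Trade-off\\ in Wireless One-Hop Caching Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ji, Caire and Molisch determined how the best per-user throughput of a one-hop device-to-device caching network scales with the tolerated outage probability, when requests follow a Zipf law with exponent below one. We give a short, self-contained proof of their inner and outer bounds, with constants at least as good as theirs. The outer bound comes from a single block of users, no two of which can receive at once. The inner bound comes from an explicit caching distribution and one use of Jensen's inequality, and its four regimes are special cases of one formula.
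\end{abstract}

\section{Introduction}
\label{sec:intro}

Much of the video delivered over wireless networks consists of a few popular files requested at different times. If devices store such files, neighbors can serve one another over device-to-device (D2D) links. A long transmission range makes it likely that a request can be served, while a short range lets many links operate at once. Throughput must therefore be traded against outage.

Ji, Caire and Molisch \cite{isit} formulated this trade-off for one-hop delivery under the protocol model \cite{gk}. They stated an inner bound and an outer bound of the same order, and the proofs appear in the long version \cite{journal}. There, the inner bound is reached by solving for the optimal caching distribution, estimating its support and hit probability, and applying concentration and second-moment estimates in separate regimes. The outer bound is reached by estimating the area covered by exclusion disks around all active receivers.\footnote{This summary of the appendices of \cite{journal} is from memory. No proof below depends on it.}

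The closest later work is by Lee, Ji, Molisch and Sastry \cite{lee}, who simplify the achievability analysis and extend it to Mandelbrot-Zipf requests. They also go through the optimal distribution, and they do not treat the outer bound. When a cluster has a bounded mean number $\lambda$ of potential links, their throughput carries a factor $1-e^{-\lambda/2}$. For $\lambda\le1$ this is below the factor $\lambda/(1+\lambda)$ that the constants of \cite{isit} require.

This paper proves both bounds of \cite{isit} from three observations. First, the minimum throughput is at most the average over any set of users, so the outer bound needs only one block of mutually interfering receivers. Second, the inner bound needs only a good caching distribution, and there is an explicit one whose miss probabilities cancel the Zipf weights. Third, one inequality bounds the probability that a cluster is busy for every cluster size, and it gives the factor $1-e^{-\lambda}$.

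Several ingredients are borrowed. The clustering scheme is that of \cite{isit}. The separation of active receivers is due to Gupta and Kumar \cite{gk}. Clique bounds on throughput are standard \cite{jain}, and a local count of concurrent transmissions is used for coded D2D caching in \cite{coded}. Conditioning on the caches and studying the total popularity stored in a cluster goes back to Golrezaei, Dimakis and Molisch \cite{gdm1,gdm2}. Our caching distribution is modeled on the water-filling solutions for Poisson networks \cite{bg,rao}. Jensen's inequality under a size-biased law is a familiar form of the second-moment method. What we add is the way these are combined, and no result of those papers is assumed.

Section~\ref{sec:model} fixes the model. Sections~\ref{sec:inner} and~\ref{sec:outer} state the inner and outer bounds, and Section~\ref{sec:disc} comments on the argument. The three theorems are proved in the appendices.\footnote{Notation: logarithms are natural and $[x]^+=\max\{x,0\}$. Asymptotic symbols refer to $n,m\to\infty$ with $\gamma,\Delta,C$ fixed.}

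\section{Network Model and Problem Formulation}
\label{sec:model}

We use the model analyzed in \cite{isit}. There are $n$ users on a $\sqrt n\times\sqrt n$ grid of spacing $1/\sqrt n$, a library of $m\ge2$ files, and no helper nodes.

\begin{defn}{\bf (Caches and requests)}
Each user stores one file. The placement $\mathsf G$ may be random, with any joint law. The requests $\mathsf f=(f_1,\dots,f_n)$ are independent of one another and of $\mathsf G$, with law
\[
P_r(f)=\frac{f^{-\gamma}}{H(m)},\qquad H(k)=\sum_{f=1}^k f^{-\gamma},\qquad 0<\gamma<1 .
\]
\hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Protocol model)}
A scheme fixes one deterministic range $R>0$. A link from $v$ to $u\ne v$ can be active only if $d(u,v)\le R$ and every other active transmitter is at distance at least $(1+\Delta)R$ from $u$, where $\Delta>0$. There is no multicasting, so distinct active links have distinct transmitters. A transmission policy draws a feasible set of active links from a law depending on $(\mathsf f,\mathsf G)$.
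\hfill$\lozenge$
\end{defn}

\begin{defn}{\bf (Outage-throughput trade-off)}
Let $T_u=C$ if $u$ receives on an active link from a node storing $f_u$, and let $T_u=0$ otherwise. Put
\[
\Tmin=\min_u\EE[T_u],\qquad p_o=\frac1n\sum_u\PP\big(\EE[T_u\mid\mathsf f,\mathsf G]=0\big).
\]
A pair $(p,t)$ is achievable if some scheme has $p_o\le p$ and $\Tmin\ge t$. We write $T^*(p)$ for the supremum of the $t$ such that $(p,t)$ lies in the closure of the achievable pairs. It is non-decreasing in $p$.
\hfill$\lozenge$
\end{defn}

Let $\beta=(1-\gamma)/(2-\gamma)$, which is $1/\alpha$ in the notation of \cite{isit}. The \emph{small library regime} is $m^\beta=o(n)$. The exponent $\beta$ enters through the identity
\begin{equation}\label{eq:scale}
(x/m)^{1-\gamma}=\rho^{1-\gamma}m^{-\beta}\qquad\text{for }x=\rho m^\beta .
\end{equation}

Both bounds use two elementary facts. The first is that
\[
\phi(z)=\frac{1-e^{-z}}{z}=\int_0^1e^{-zt}\,dt
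\]
is convex and decreasing. The second is that
\begin{equation}\label{eq:zipf}
H(k)=\theta_k\,\frac{k^{1-\gamma}}{1-\gamma},\qquad\text{where }\theta_k\text{ increases from }\theta_1=1-\gamma\text{ to }1 .
\end{equation}
Indeed, put $w_f=\int_{f-1}^ft^{-\gamma}dt$. The ratios $f^{-\gamma}/w_f=1/\int_0^1(1-t/f)^{-\gamma}dt$ increase to $1$, and $\theta_k$ is the average of the first $k$ of them with weights $w_f$.

\section{Achievable Outage-Throughput Trade-off}
\label{sec:inner}

{\bf Clustering:} Cut each side of the grid into intervals of $s$ or $s+1$ nodes. The products of two intervals are the clusters. (In \cite{isit} all intervals have the same length.) A user has a \emph{potential link} if another node of its cluster stores its request, and a cluster is \emph{good} if one of its users has a potential link. Put
\[
R=\sqrt2\,s/\sqrt n,\qquad K=\big(\lceil\sqrt2(1+\Delta)\rceil+1\big)^2 ,
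\]
and color each cluster by its two indices modulo $\sqrt K$. In each slot one of the $K$ colors is drawn uniformly. Every good cluster of that color serves one user, drawn uniformly from those with a potential link.

This policy is feasible. Each cluster has diameter at most $R$. Two clusters of the same color are separated by at least $\sqrt K-1$ intervals, and hence by a distance of at least $(1+\Delta)R$.

{\bf Random Caching:} The users draw their stored files independently from a common distribution $P_c$. In a cluster of $N+1$ nodes, a user has a potential link with probability
\[
h_N(P_c)=\sum_{f=1}^mP_r(f)\big(1-(1-P_c(f))^N\big).
\]
The first theorem of \cite{isit} identifies the maximizer. We include it for completeness, although the other two theorems will not use it.

\begin{theorem}\label{th:opt}
For clusters of $g\ge3$ nodes, $h_{g-1}$ is maximized by $P_c^*(f)=[1-\nu/z_f]^+$, where $z_f=P_r(f)^{1/(g-2)}$, $\nu=(m^*-1)/\sum_{j\le m^*}z_j^{-1}$, and the support size satisfies $m^*=\Theta(\min\{g/\gamma,m\})$.
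\hfill$\square$
\end{theorem}

To state the inner bound, define the continuous, strictly increasing function
\[
\eta(t)=\begin{cases}\gamma^\gamma t^{1-\gamma},&0<t\le\gamma,\\ 1-(1-\gamma)e^{\gamma-t},&t\ge\gamma .\end{cases}
\]
We say that a cluster size $g=g(m)$ \emph{fits} if $g=o(n)$, or if equal square clusters of $g$ nodes tile the grid.

\begin{theorem}\label{th:inner}
Let $g\to\infty$ fit, with $g=O(m)$, and write $\eta=\eta(g/m)$. Then
\begin{equation}\label{eq:master}
T^*(1-\eta)\ \ge\ (1-o(1))\,\frac{C}{Kg}\big(1-e^{-g\eta}\big).
\end{equation}
Random caching with clustering attains this throughput, with $p_o\le1-\eta$ for large $m$ if $g=o(n)$, and with $p_o\le1-(1-o(1))\eta$ in the tiling case. In particular, in the small library regime,
\begin{equation}\label{eq:four}
T^*(p)\ \ge\ (1-o(1))\,\frac CK\times
\begin{cases}
\dfrac1{\rho_1m},&p=(1-\gamma)e^{\gamma-\rho_1},\\[2mm]
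\dfrac{A}{m(1-p)^{1/(1-\gamma)}},&p=1-\gamma^\gamma(g_c/m)^{1-\gamma},\\[3mm]
Bm^{-\beta},&1-\gamma^\gamma\rho_2^{1-\gamma}m^{-\beta}\le p\le1-am^{-\beta},\\[1mm]
Dm^{-\beta},&p\ge1-am^{-\beta}.
\end{cases}
\end{equation}
Here $\rho_1\ge\gamma$ and $\rho_2\ge\rho_0:=((1-\gamma)/\gamma^\gamma)^{1/(2-\gamma)}$ are constants, $g_c=\omega(m^\beta)$ satisfies $g_c\le\gamma m$, and the cluster sizes $\rho_1m$ and $g_c$ of the first two lines are assumed to fit. The remaining constants are
\[
A=\gamma^{\frac\gamma{1-\gamma}},\qquad a=\gamma^\gamma\rho_0^{1-\gamma},\qquad B=\frac{\gamma^\gamma\rho_2^{1-\gamma}}{1+\gamma^\gamma\rho_2^{2-\gamma}},\qquad D=\frac a{1+a\rho_0}.
\]
\hfill$\square$
\end{theorem}

\begin{remark}
Display \eqref{eq:four} is Theorem~2 of \cite{isit}. There the clusters fit by the definition of the scheme, which divides the network into equal clusters. Some such condition is necessary: if $n=o(m)$, the whole network stores only $o(m)$ files and $p_o\to1$ for every scheme.
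\end{remark}

\section{Outer Bound}
\label{sec:outer}

The next result applies to every placement, range and transmission policy. Fix a constant $c\ge\Delta^2/8$ and put
\[
f_1(\rho)=\frac{16C}{\Delta^2\rho}\big(1-e^{-c\rho^{2-\gamma}}\big).
\]
Let $\rho_4$ be the positive solution of $c\rho^{2-\gamma}=\log\big(1+(2-\gamma)c\rho^{2-\gamma}\big)$.

\begin{theorem}\label{th:outer}
Given $p\in[0,1]$, define $\rho_3\ge0$ by $p=1-\rho_3^{1-\gamma}m^{-\beta}$. For all $n$ and $m$,
\begin{align}
T^*(p)&\le\max\Big\{\frac Cn,\ \frac{16C}{\Delta^2m(1-p)^{1/(1-\gamma)}}\Big\}\qquad(p<1),\label{eq:ub1}\\
T^*(p)&\le f_1(\max\{\rho_3,\rho_4\})\,m^{-\beta}+O(1/n+1/m),\label{eq:ub2}
\end{align}
with an error term uniform in $p$. In particular, in the small library regime,
\begin{equation}\label{eq:three}
T^*(p)\le
\begin{cases}
\dfrac{16C}{\Delta^2m(1-p)^{1/(1-\gamma)}},&p=1-\Big(\dfrac{g_R}m\Big)^{1-\gamma},\quad 0<g_R\le\dfrac{16n}{\Delta^2},\\[3mm]
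\min\Big\{\dfrac{16C}{\Delta^2m(1-p)^{1/(1-\gamma)}},\ f_1(\rho_3)m^{-\beta}\Big\}+o(m^{-\beta}),&p<1-\rho_4^{1-\gamma}m^{-\beta},\\[3mm]
f_1(\rho_4)m^{-\beta}+o(m^{-\beta}),&p\ge1-\rho_4^{1-\gamma}m^{-\beta}.
\end{cases}
\end{equation}
\hfill$\square$
\end{theorem}

\begin{remark}
Theorem~3 of \cite{isit} is \eqref{eq:three} with $c=(1+3\Delta/2)^{2(2-\gamma)}$. The long version \cite{journal} has $c=(1+3\Delta/2)^2$. Both values exceed $\Delta^2/8$.

Two points of reading should be noted. The first line of \cite{isit} prints $g_R/n$, which is corrected to $g_R/m$ in \cite{journal}. Also, \cite{isit} describes a dominating \emph{set of points}, in which $\rho_3$ is a free parameter subject to $p\ge1-\rho_3^{1-\gamma}m^{-\beta}$. That set contains the points with equality, so \eqref{eq:three} shows that it dominates. The second line cannot be meant as a bound at a given $p$ for every admissible $\rho_3$, since $f_1(\rho_3)\to0$ as $\rho_3\to\infty$ and this would contradict \eqref{eq:four}.
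\end{remark}

\section{Discussion}
\label{sec:disc}

The two proofs compute the same quantity. A group of $g$ users that can be served only one at a time, each with hit probability $h$, is busy with probability about $1-e^{-gh}$, and its members share that time. The inner bound partitions the network into such groups, and the outer bound inspects one of them. Under Zipf requests the best $h$ has order $(g/m)^{1-\gamma}$, so $gh$ has order one exactly when $g$ has order $m^\beta$. This is where the trade-off flattens.

The outer bound needs no disk packing, area estimate or treatment of the boundary. The inner bound needs no analysis of the optimizer, concentration theorem or joint hit probability of two users, and it treats the sparse and dense regimes together. It still covers the caching distribution of \cite{isit}: the guarantee of Lemma~\ref{lem:cluster} below improves with $h_N(P_c)$, so the maximizer $P_c^*$ inherits it.

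The constants also improve. In \eqref{eq:four}, $B$ can be replaced by the larger number $(1-\exp(-\gamma^\gamma\rho_2^{2-\gamma}))/\rho_2$, and in \eqref{eq:three} one can take $c=\Delta^2/8$. As in \cite{isit}, a constant factor remains between the inner and outer bounds.

\appendices

\section{Proof of Theorem~\ref{th:opt}}

Choose $\nu>0$ with $\sum_f[1-\nu/z_f]^+=1$. At the resulting $P_c^*$, the $f$th partial derivative of $h_{g-1}$ is $(g-1)\min\{z_f,\nu\}^{g-2}$. It is constant on the support and no larger elsewhere. Since $h_{g-1}$ is concave, $P_c^*$ is optimal. The support is an initial segment $\{1,\dots,m^*\}$, and normalization gives the formula for $\nu$.

Put $\sigma=\gamma/(g-2)\le1$. File $k$ is in the support if and only if $z_k>\nu$, that is, if and only if $\sum_{f\le k}(1-(f/k)^\sigma)<1$. This sum is at most $\sigma\log(k^k/k!)<\sigma k$. It is at least $\lfloor k/2\rfloor(1-2^{-\sigma})\ge\lfloor k/2\rfloor\sigma/2$. Hence $\min\{m,\lfloor1/\sigma\rfloor\}\le m^*\le\min\{m,4/\sigma+1\}$.
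\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:inner}}

\begin{lemma}\label{lem:cluster}
Let $s\ge2$, $N=s^2-1$ and $h=h_N(P_c)$, for any $P_c$. Random caching with clustering has $p_o\le1-h$ and
\[
\Tmin\ \ge\ \frac{C}{K(s+1)^2}\cdot\frac h{h+P_r(1)}\,\big(1-e^{-Nh}\big).
\]
\end{lemma}

\begin{IEEEproof}
Consider a cluster of $\ell$ nodes, so that $N+1\le\ell\le(s+1)^2$. Each of its users has a potential link with probability at least $h$, and is then not in outage. By symmetry, each has average throughput $C\,\PP(\text{good})/(K\ell)$. It remains to bound $\PP(\text{good})$.

Let $I_f$ indicate that file $f$ is stored in the cluster. Put $Y=\sum_fP_r(f)I_f$ and $\mu=\EE Y\ge h$. Given the caches, the users have potential links independently, with probabilities $y_u$, say. Each stored file is available from another node to at least $N$ users, so $\sum_uy_u\ge NY$. Therefore
\begin{equation}\label{eq:good}
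\PP(\text{good}\mid\mathsf G)=1-\prod_u(1-y_u)\ge1-e^{-NY}.
\end{equation}
For $f\ne f'$,
\[
\operatorname{Cov}(I_f,I_{f'})=\big(1-P_c(f)-P_c(f')\big)^\ell-\big(1-P_c(f)\big)^\ell\big(1-P_c(f')\big)^\ell\le0 .
\]
Thus $\operatorname{Var}Y\le\sum_fP_r(f)^2\,\EE I_f\le P_r(1)\mu$, that is, $\EE Y^2/\mu\le\mu+P_r(1)$. Apply Jensen's inequality to the convex decreasing function $\phi$, under the probability measure with density $Y/\mu$:
\[
\PP(\text{good})\ge N\mu\,\EE\Big[\frac Y\mu\,\phi(NY)\Big]\ge N\mu\,\phi\big(N(\mu+P_r(1))\big)\ge\frac\mu{\mu+P_r(1)}\big(1-e^{-N\mu}\big).
\]
The last expression increases with $\mu$, and $\mu\ge h$.
\end{IEEEproof}

\begin{lemma}\label{lem:hit}
As $N,m\to\infty$, there is a $P_c$ with $h_N(P_c)\ge(1-o(1))\,\eta(N/m)$.
\end{lemma}

\begin{IEEEproof}
Let $k=\min\{m,\lfloor N/\gamma\rfloor\}$ and
\[
q_f=\frac1k+\frac\gamma N\Big(\log\frac kf-1\Big),\qquad f=1,\dots,k .
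\]
These numbers are nonnegative because $k\le N/\gamma$. Their sum is at most $1$ because $k^k/k!\le e^k$. Take any distribution with $P_c(f)\ge q_f$ for $f\le k$. Then
\[
(1-P_c(f))^N\le e^{-Nq_f}=(f/k)^\gamma e^{\gamma-N/k}.
\]
The factor $f^\gamma$ cancels the Zipf weight, so by \eqref{eq:zipf},
\[
h_N(P_c)\ge\frac{H(k)-k^{1-\gamma}e^{\gamma-N/k}}{H(m)}=\Big(\frac km\Big)^{1-\gamma}\,\frac{\theta_k-(1-\gamma)e^{\gamma-N/k}}{\theta_m}.
\]
Here $\theta_k,\theta_m\to1$. If $N\ge\gamma m$, then $k=m$ and the right side is $(1+o(1))\big(1-(1-\gamma)e^{\gamma-N/m}\big)$. Otherwise $N/k\to\gamma$ and it is $(1+o(1))\,\gamma\,(N/(\gamma m))^{1-\gamma}$. Both expressions equal $(1+o(1))\,\eta(N/m)$.
\end{IEEEproof}

We combine the lemmas. Since $g=O(m)$, we have $\eta=\Theta((g/m)^{1-\gamma})$. Also $P_r(1)=\Theta(m^{\gamma-1})$, so $P_r(1)=o(\eta)$.

{\bf The case $g=o(n)$.} Fix $\varepsilon>0$. Cut each side into $b=\lfloor\sqrt{n/((1+\varepsilon)g)}\rfloor$ intervals of lengths $s=\lfloor\sqrt n/b\rfloor$ or $s+1$. Since $b\to\infty$, both $N$ and $(s+1)^2$ are $(1+\varepsilon+o(1))g$. The ratio $\eta((1+\varepsilon/2)t)/\eta(t)$ is continuous, exceeds $1$, and is constant near $0$. It therefore stays bounded away from $1$ for bounded $t$, and Lemma~\ref{lem:hit} gives $h\ge\eta$ for large $m$. By Lemma~\ref{lem:cluster},
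\[
p_o\le1-\eta,\qquad\Tmin\ge(1-o(1))\,\frac{C\,(1-e^{-g\eta})}{(1+\varepsilon)Kg}.
\]
Letting $\varepsilon\to0$ slowly proves \eqref{eq:master}.

{\bf The tiling case.} Take $s^2=g$. The lemmas give $h\ge(1-o(1))\eta$ and the throughput in \eqref{eq:master}, as claimed for random caching.

To obtain \eqref{eq:master} at outage exactly $1-\eta$, let each cluster instead store the files $1,\dots,\min\{g,m\}$, assigned to its nodes in uniformly random order, with spare nodes storing file $1$. Now $Y$ is a constant, and every user has a potential link with probability at least
\[
Y-P_r(1)=(1-o(1))\min\{1,g/m\}^{1-\gamma}.
\]
This exceeds $\eta$ for large $m$, because $\eta(t)/\min\{1,t\}^{1-\gamma}$ stays bounded away from $1$ for bounded $t$. Indeed, the ratio is continuous, equals $\gamma^\gamma$ for $t\le\gamma$, and is below $1$ afterwards, since $\eta(t)\le t$ for $t\ge\gamma$ and $\eta(t)<1$ always. Inequality \eqref{eq:good} holds for any placement, so it gives the throughput.

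{\bf The four lines of \eqref{eq:four}.} For the first two, take $g=\rho_1m$ and $g=g_c$. In both cases $p=1-\eta$ and $g\eta\to\infty$, so \eqref{eq:master} is $(1-o(1))C/(Kg)$. In the second case, $1/g=A/(m(1-p)^{1/(1-\gamma)})$.

For the third line, take $g=\rho_2m^\beta=o(n)$. By \eqref{eq:scale}, $\eta=\gamma^\gamma\rho_2^{1-\gamma}m^{-\beta}$ and $g\eta=\gamma^\gamma\rho_2^{2-\gamma}=:\lambda$. Now use $1-e^{-\lambda}\ge\lambda/(1+\lambda)$ and the monotonicity of $T^*$. The choice $\rho_2=\rho_0$ gives the fourth line.
\hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:outer}}

Consider any scheme with $p_o\le p$, and put
\[
r=R\sqrt n,\qquad x=8r^2,\qquad h=(x/m)^{1-\gamma},\qquad\kappa=\min\{n,\Delta^2x/16\}.
\]

{\bf Outage forces a long range.} Call a user \emph{hit} if another node within distance $R$ stores its request. At most $(2\lfloor r\rfloor+1)^2-1\le x$ other nodes are that close. By \eqref{eq:zipf}, any $k\le m$ files have total popularity at most $H(k)/H(m)\le(k/m)^{1-\gamma}$. So, given the caches, the users are hit independently, each with probability at most $h$. A user who is not hit is in outage. Hence $1-p\le h$, that is,
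\begin{equation}\label{eq:range}
x\ \ge\ m(1-p)^{1/(1-\gamma)}=\rho_3m^\beta .
\end{equation}

{\bf One block limits the throughput.} Let $S$ be a square block of users with $\min\{\sqrt n,\lceil\Delta r/\sqrt2\rceil\}$ nodes on a side. Then $|S|\ge\kappa$, and $S$ has diameter less than $\Delta R$. Suppose two active links $v\to u$ and $v'\to u'$ had $u,u'\in S$. Then $d(u,v')\le d(u,u')+d(u',v')<(1+\Delta)R$, which the protocol model forbids. So at most one active link ends in $S$, and
\[
|S|\,\Tmin\le\EE\sum_{u\in S}T_u\le C\,\PP(\text{some user of }S\text{ is hit}).
\]
In particular $\Tmin\le C/\kappa$. Together with \eqref{eq:range}, this gives \eqref{eq:ub1}.

If $\kappa=n$ or $h>1/2$, then $C/\kappa=O(1/n+1/m)$, and \eqref{eq:ub2} holds. Otherwise $1-h\ge e^{-2h}$, so some user of $S$ is hit with probability at most $1-e^{-2h|S|}$. Write $x=\rho m^\beta$, where $\rho\ge\rho_3$ by \eqref{eq:range}. By \eqref{eq:scale}, $2h\kappa=\Delta^2\rho^{2-\gamma}/8$. As $\phi$ is decreasing,
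\[
\Tmin\le2Ch\,\phi(2h|S|)\le2Ch\,\phi(2h\kappa)=\frac{16C}{\Delta^2\rho m^\beta}\Big(1-e^{-\Delta^2\rho^{2-\gamma}/8}\Big)\le f_1(\rho)\,m^{-\beta}.
\]

{\bf Maximizing over the range.} With $z=c\rho^{2-\gamma}$, the derivative $f_1'(\rho)$ has the sign of $1+(2-\gamma)z-e^z$. This strictly concave function of $z$ vanishes at $0$, has positive slope there, and tends to $-\infty$. It therefore has exactly one positive zero, which corresponds to $\rho_4$. So $f_1$ increases up to $\rho_4$ and then decreases, and $f_1(\rho)\le f_1(\max\{\rho_3,\rho_4\})$ for $\rho\ge\rho_3$. This gives \eqref{eq:ub2}. Both bounds are continuous in $p$, so they pass to the closure that defines $T^*$.

Finally, the first line of \eqref{eq:three} is \eqref{eq:ub1}, since $m(1-p)^{1/(1-\gamma)}=g_R\le16n/\Delta^2$. The other two lines are \eqref{eq:ub2}, since $1/n+1/m=o(m^{-\beta})$ and, by \eqref{eq:range} and $f_1(\rho_3)\le16C/(\Delta^2\rho_3)$, the minimum in the second line equals its second term.
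\hfill$\blacksquare$

\end{document}
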